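\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb, setspace}
\usepackage{hyperref}
\usepackage{amsrefs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\id}{\operatorname{id}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Cantor systems and bi-Lipschitz equivalence: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\onehalfspace

\begin{abstract}
Medynets, Sauer and Thom proved that bi-Lipschitz equivalence of finitely generated groups is characterized by the existence of topologically orbit equivalent free actions on the Cantor set. We give a short and self-contained proof. Both actions are restrictions of a single shift action of the free product of the two groups, and their freeness and orbit equivalence are read off from two closed conditions. No topological coupling and no cocycle identity is needed.
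\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this note is a theorem of Medynets, Sauer and Thom~\cite{MST}*{Theorem~3.2} that translates the large-scale geometry of groups into topological dynamics. It says that two finitely generated groups are bi-Lipschitz equivalent precisely when they have free actions on the Cantor set that are topologically orbit equivalent. For infinite groups the actions can be taken minimal, and for non-amenable groups a theorem of Whyte~\cite{Whyte} allows one to replace bi-Lipschitz equivalence by quasi-isometry.

The substance of the theorem is the construction of the actions. In~\cite{MST} it starts from Gromov's coupling~\cite{gromov}, a locally compact space of bi-Lipschitz maps on which the two groups act with a common compact open fundamental domain. The coupling is multiplied by a free Cantor action of the direct product, quoted from~\cite{HM}, and is then converted into a pair of induced actions with their cocycles, in the manner of Furman~\cite{furman}. Li~\cite{Li} developed this route for coarse equivalences of countable groups. He also showed that a bijective coarse equivalence gives a topological orbit equivalence between the actions on the Stone--\v{C}ech compactifications~\cite{Li}*{Corollary~2.21}. To reach the Cantor set from there, one still has to find a metrizable factor that retains freeness and both cocycles.

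We replace these steps by one closure in a shift space. A bi-Lipschitz equivalence lets both groups, and hence their free product, act on one countable set. We colour this set, map it equivariantly to a shift over the free product, and close up the image. The two actions exist from the outset, as restrictions of the shift. The cocycles need not be constructed or encoded, because for free actions on a compact space their continuity follows from a finiteness condition, and this condition survives taking closures. The whole construction is the proof of Lemma~\ref{lem: shift}.

The ingredients have precedents. Extending two actions from a discrete set to a compactification is the idea of Li's corollary. Three-colourings give the familiar proof of Ellis's theorem~\cite{ellis} that a group acts freely on its Stone--\v{C}ech compactification, see~\cite{MT}*{Lemma~2.1}. Colourings are used to produce free closed subsets of shifts in~\cite{elek}*{Section~2} and~\cite{LY}*{Lemma~2.7}, and bounded actions of one group on another are encoded by subshifts in~\cite{jeandel}. Our contribution is the observation that the colouring argument, carried out over the free product, already yields the orbit equivalence. The passage to a minimal subsystem and the easy converse follow~\cite{MST}.

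Section~\ref{sec: def} fixes the terminology, and Section~\ref{sec: shift} contains the proof of the theorem. Whyte's theorem enters only in the corollaries; we prove it in Section~\ref{sec: whyte} so that these are self-contained as well. Section~\ref{sec: further} records two extensions. The cohomological invariants studied in the second part of~\cite{MST} are not considered here.

\section{Basic definitions}\label{sec: def}

All groups are discrete and act on the left. A continuous action is \emph{minimal} if the space has no closed invariant subset other than itself and the empty set. By Brouwer's characterization, a \emph{Cantor set} is the same as a non-empty, compact, metrizable, totally disconnected space without isolated points.

\begin{definition}
Let $\Gamma$ and $\Lambda$ act freely and continuously on $X$ and $X'$, respectively. A \emph{topological orbit equivalence} is a homeomorphism $h\colon X\to X'$ that maps $\Gamma$-orbits onto $\Lambda$-orbits, and for which the \emph{cocycles} $\alpha\colon\Gamma\times X\to\Lambda$ and $\beta\colon\Lambda\times X'\to\Gamma$, determined by
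\[
h(gx)=\alpha(g,x)h(x),\qquad h^{-1}(\lambda x')=\beta(\lambda,x')h^{-1}(x'),
\]
are continuous.
\end{definition}

After transporting the $\Lambda$-action along $h$, one may assume that $X=X'$ and $h=\id$. In this situation the definition can be stated without mentioning cocycles.

\begin{definition}
Actions of $\Gamma$ and $\Lambda$ on the same set $V$ are \emph{boundedly related} if for every element $t$ of either group there is a finite subset $F_t$ of the other group such that
\[
tv\in F_t\,v\qquad\text{for all } v\in V.
\]
\end{definition}

Note that boundedly related actions have the same orbits.

\begin{lemma}\label{lem: automatic}
Let $\Gamma$ and $\Lambda$ act freely and continuously on a compact Hausdorff space $X$. The identity of $X$ is a topological orbit equivalence if and only if the actions are boundedly related.
\end{lemma}

\begin{proof}
If the cocycles are continuous, then $F_g:=\alpha(g,X)$ and $F_\lambda:=\beta(\lambda,X)$ are compact, hence finite. Conversely, let the actions be boundedly related, and fix $g\in\Gamma$. The finitely many closed sets $\{x\in X\mid gx=\lambda x\}$, $\lambda\in F_g$, cover $X$, and they are disjoint by freeness. So they are open, and $\alpha(g,\cdot)$ is locally constant. The same applies to $\beta$.
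\end{proof}

A finitely generated group $\Gamma$ is equipped with a finite symmetric generating set, the associated word length $\ell$, and the metric $d_\Gamma(g,h)=\ell(g^{-1}h)$. We write $B_\Gamma(r)$ for the finite set of elements of length at most $r$.

\begin{definition}
A map $\phi\colon\Gamma\to\Lambda$ of finitely generated groups is a \emph{bi-Lipschitz equivalence} if it is bijective and both $\phi$ and $\phi^{-1}$ are Lipschitz. It is a \emph{quasi-isometry} if, for some $C\ge 1$, every point of $\Lambda$ lies within distance $C$ of $\phi(\Gamma)$ and
\[
C^{-1}d_\Gamma(g,h)-C\le d_\Lambda(\phi(g),\phi(h))\le C\,d_\Gamma(g,h)+C\qquad\text{for all } g,h\in\Gamma.
\]
\end{definition}

\begin{theorem}[Whyte, \cite{Whyte}]\label{thm: whyte}
For every quasi-isometry $\phi$ between finitely generated non-amenable groups there is a bi-Lipschitz equivalence at bounded distance from $\phi$.
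\end{theorem}

\section{The shift construction}\label{sec: shift}

\begin{lemma}\label{lem: shift}
Suppose that the countable groups $\Gamma$ and $\Lambda$ have boundedly related free actions on a non-empty countable set $V$. Then they have boundedly related free continuous actions on a non-empty, compact, metrizable, totally disconnected space $X$.
\end{lemma}

\begin{proof}
The two actions on $V$ combine to an action of the free product $G=\Gamma*\Lambda$. Let $T\subset G$ be the set of non-trivial elements of the two factors. For each $t\in T$ choose a colouring $c_t\colon V\to\{0,1,2\}$ with
\[
c_t(tv)\ne c_t(v)\qquad\text{for all } v\in V.
\]
Such a colouring exists because $t$ fixes no point: colour the points one after another, giving $v$ a colour that has not already been given to $tv$ or $t^{-1}v$.

The group $G$ acts continuously on $\{0,1,2\}^{T\times G}$ by the shift $(gx)(t,h)=x(t,hg)$. For $v\in V$ define a point $x_v$ of this space by
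\[
x_v(t,h)=c_t(hv).
\]
Then $gx_v=x_{gv}$, so the closure $X$ of $\{x_v\mid v\in V\}$ is $G$-invariant. For each $t\in T$, the conditions
\begin{equation}\label{eq: closed}
(tx)(t,e)\ne x(t,e)\qquad\text{and}\qquad tx\in F_t\,x
\end{equation}
hold at every point $x=x_v$, since $c_t(tv)\ne c_t(v)$ and $tv\in F_tv$. Both conditions are closed: the first involves only two coordinates of $x$, and the second defines the finite union of the closed sets $\{x\mid tx=fx\}$, $f\in F_t$. Hence they hold on all of $X$. The first shows that $\Gamma$ and $\Lambda$ act freely on $X$, and the second that these actions are boundedly related.
\end{proof}

\begin{theorem}[Medynets--Sauer--Thom, \cite{MST}]\label{thm: main}
Two finitely generated groups $\Gamma$ and $\Lambda$ are bi-Lipschitz equivalent if and only if they have topologically orbit equivalent free continuous actions on the Cantor set. If the groups are infinite, these actions can be chosen minimal.
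\end{theorem}

\begin{proof}
By Lemma~\ref{lem: automatic} we may replace topologically orbit equivalent actions by boundedly related actions on one Cantor set.

(1) Use a bi-Lipschitz equivalence to identify $\Gamma$ and $\Lambda$ with a single set $V$, on which each of the metrics $d_\Gamma$, $d_\Lambda$ is at most $C$ times the other. Each group acts freely on $V$ by right translations, $t\cdot v=vt^{-1}$. An element $g\in\Gamma$ moves every point by $\ell(g)$ in the metric $d_\Gamma$, and the $d_\Lambda$-ball of radius $r$ about $v$ is $B_\Lambda(r)\cdot v$. Thus
\[
g\cdot v\in B_\Lambda(C\ell(g))\cdot v\qquad\text{for all } v\in V,
\]
and likewise with the groups interchanged. So the actions are boundedly related, and Lemma~\ref{lem: shift} provides a space $X$.

It remains to get rid of isolated points. If the groups are finite, multiply $X$ by a Cantor set on which both act trivially. If they are infinite, use compactness and Zorn's lemma to choose a minimal non-empty closed $\Gamma$-invariant set $Z\subset X$. As the orbits of the two groups agree, $Z$ is also invariant and minimal for $\Lambda$. The orbit of an isolated point of $Z$ would be open, hence equal to $Z$. Then $Z$ would be compact and discrete, hence finite, contradicting freeness. So $Z$ is a Cantor set. In both cases the actions remain free and boundedly related.

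(2) Given boundedly related free actions on a Cantor set, fix a point $x$. Since $\Gamma x=\Lambda x$, the rule
\[
\phi(g)^{-1}x=g^{-1}x
\]
defines a bijection $\phi\colon\Gamma\to\Lambda$. For $g\in\Gamma$ and a generator $s$ of $\Gamma$ we have
\[
\phi(gs)^{-1}x=s^{-1}g^{-1}x\in F_{s^{-1}}\,\phi(g)^{-1}x,
\]
so that $\phi(gs)^{-1}\phi(g)\in F_{s^{-1}}$ by freeness. There are finitely many generators, so $d_\Lambda(\phi(gs),\phi(g))$ is bounded independently of $g$ and $s$. By the triangle inequality, $\phi$ is Lipschitz. The rule defining $\phi$ is symmetric in the two groups, so $\phi^{-1}$ is Lipschitz too.
\end{proof}

The consequences drawn in~\cite{MST} follow at once.

\begin{corollary}\label{cor: qi}
For finitely generated non-amenable groups, being quasi-isometric is equivalent to having topologically orbit equivalent free minimal actions on the Cantor set.
\end{corollary}

\begin{proof}
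Such groups are infinite, and by Theorem~\ref{thm: whyte} they are quasi-isometric exactly when they are bi-Lipschitz equivalent. Now Theorem~\ref{thm: main} applies.
\end{proof}

\begin{corollary}
Any two free groups of finite rank at least two have topologically orbit equivalent free minimal actions on the Cantor set.
\end{corollary}

\begin{proof}
Both are non-amenable and embed with finite index in the free group of rank two. In particular they are quasi-isometric.
\end{proof}

\section{Proof of Whyte's theorem}\label{sec: whyte}

We give a version of the usual matching argument, whose idea is that of~\cite{Whyte}. It rests on two textbook facts, see~\cite{CC}*{Chapter~4 and Appendix~H}. By \emph{F{\o}lner's criterion}, a finitely generated non-amenable group $\Lambda$ admits $\varepsilon>0$ with $|AB_\Lambda(1)|\ge(1+\varepsilon)|A|$ for all finite $A\subset\Lambda$. By \emph{Hall's marriage theorem}, a locally finite bipartite graph has a perfect matching if every finite subset of either side has at least as many neighbours as elements.

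\begin{proof}[Proof of Theorem~\ref{thm: whyte}]
Let $\phi\colon\Gamma\to\Lambda$ be a quasi-isometry with constant $C$. Its fibres have diameter at most $C^2$, so some number $m\ge|B_\Lambda(C)|$ bounds their cardinalities. Iterating F{\o}lner's inequality, we find $r$ such that
\[
|AB_\Lambda(r)|\ge m|A|\qquad\text{for all finite } A\subset\Lambda.
\]
Join $g\in\Gamma$ to $\lambda\in\Lambda$ whenever $d_\Lambda(\phi(g),\lambda)\le r+C$. This bipartite graph is locally finite. A finite set $E\subset\Gamma$ has at least $|\phi(E)B_\Lambda(r)|\ge m|\phi(E)|\ge|E|$ neighbours. Now let $A\subset\Lambda$ be finite, with set of neighbours $N$. Each point of $AB_\Lambda(r)$ lies within distance $C$ of some $\phi(g)$, and then $g\in N$. Therefore
\[
m|A|\le|AB_\Lambda(r)|\le|\phi(N)B_\Lambda(C)|\le m|N|.
\]
Hall's theorem yields a bijection $\psi\colon\Gamma\to\Lambda$ within distance $r+C$ of $\phi$. It is a quasi-isometry, say with constant $D\ge1$. Since distinct points of either group are at distance at least one, $\psi$ is $2D$-Lipschitz and $\psi^{-1}$ is $(D+D^2)$-Lipschitz.
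\end{proof}

\section{Further directions}\label{sec: further}

The construction handles countably many groups as easily as two. Given a countable family of pairwise bi-Lipschitz equivalent infinite finitely generated groups, identify them all with one set $V$ and let $G$ be the free product of the family. In~\eqref{eq: closed}, impose the second condition once for each factor not containing $t$. The same proof then gives free minimal actions of all the groups on one Cantor set, with the identity as a topological orbit equivalence between any two. This applies, for instance, to all free groups of finite rank at least two.

Finite generation plays no role in Lemmas~\ref{lem: automatic} and~\ref{lem: shift}. A bijection $\phi\colon\Gamma\to\Lambda$ of countable groups makes the right translation actions boundedly related exactly when $\{\phi(vg)^{-1}\phi(v)\mid v\in\Gamma\}$ is finite for each $g\in\Gamma$, and likewise for $\phi^{-1}$. Up to exchanging left and right, these are the bijective coarse equivalences of~\cite{Li}. With them in place of bi-Lipschitz equivalences, Theorem~\ref{thm: main} holds for all countable groups; in part~(2) of the proof one lets $s$ be an arbitrary group element.

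\end{document}
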